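\documentclass[onecolumn,journal]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{url, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\rv}[1]{\mathsf{#1}}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\tvd}[1]{\left\lVert#1\right\rVert_{\mathrm{tvd}}}

\begin{document}

\title{Channel Simulation: Short Proofs for\\ Broadcast Channels and Finite Blocklengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
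\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cao, Ramakrishnan, Berta and Tomamichel that determines the rate region for simulating a discrete memoryless broadcast channel with shared randomness.
The proof covers any number of receivers, worst-case inputs and every error tolerance in $(0,1)$, and it locates the region at blocklength $n$ to within $O(\sqrt{n})$ bits.
It rests on two pointwise bounds on the simulated channel and on a codebook distribution with one component for each set of receivers.
Convex splitting, smoothing, one-shot entropies and the method of types are not used.
We also reprove the point-to-point comparison between simulation cost and code size, by exchanging a single codeword of an optimal channel code.
This sharpens the comparison, which in turn carries the second-order and moderate-deviation expansions over from channel coding.
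\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

\IEEEPARstart{T}{o simulate} a noisy channel is to reproduce its output statistics, for every input, by means of noiseless messages and shared randomness.
With one receiver, the reverse Shannon theorem~\cite{bennett} identifies the least possible message rate with the capacity of the channel.
With several receivers, each of which gets its own message and shares its own randomness with the sender, the messages must also create the correlations among the outputs.
Cao, Ramakrishnan, Berta and Tomamichel~\cite{cao} solved this problem: the total rate to each set of receivers has to reach the multipartite mutual information of the channel to that set, and these conditions suffice.
Our main purpose is to give a simpler proof of their theorem.
For the wider subject, including the tasks in which the input distribution is fixed in advance, see~\cite{cuff,li}.

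The achievability proof in~\cite{cao} starts from a multipartite convex split lemma, adapted from~\cite{anshu-unified}, which is proved by smoothing the target distribution, estimating a relative entropy and applying Pinsker's inequality.
The resulting information spectrum divergences are then evaluated against a mixture over all input types.
The converse passes through the non-lockability and data processing of a multipartite max-information, followed by two lemmas that compare one-shot divergences.
Cheng, Gao and Berta~\cite{cheng} later gave a proof that also covers quantum channels.
It uses convex splitting as well, combined with a mean-zero decomposition, complex interpolation and the post-selection technique; see also Sen~\cite{sen} for a smooth multipartite convex split lemma.
Arguments based on time sharing, reviewed in~\cite{cheng}, treat a fixed i.i.d.\ input.

In this paper, we bound the simulated channel entry by entry, from below for a particular code and from above for all codes.
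Both bounds involve the same likelihood ratios, one for each set of receivers.
For each set, the first-order optimality condition of the single-letter formula supplies product distributions that work for \emph{all} input sequences at once.
Averaging these over the sets of receivers costs a constant number of bits, so no types are needed.
Chebyshev's and Markov's inequalities finish the proof.

Several of the ingredients are known.
The code is the likelihood encoder, which is also the one used in~\cite{cao}.
Its analysis by Jensen's inequality is due to Yassaee, Aref and Gohari~\cite{yassaee}, and Liu, Yassaee and Verd\'u~\cite{liu} applied that analysis to the simulation of a joint distribution from samples of its two marginals.
Proposition~\ref{prop:ach} is their calculation, carried out with a channel input, $K$ codebooks and arbitrary codebook distributions.
For one receiver, the bounds in Proposition~\ref{prop:conv} are found in~\cite{cubitt,cao,oufkir-exp}.
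Lemma~\ref{lem:kkt} is the multipartite form of the familiar condition for a capacity-achieving input~\cite[Theorem~4.5.1]{gallager}, and our use of Markov's inequality in the converse follows~\cite{anshu-smooth,cao}.
Mixtures of product distributions indexed by types are standard~\cite{hayashi,tomamichel}.
What we add is the mixture indexed by sets of receivers, and the observation that these few elementary steps prove the whole theorem.

The point-to-point second-order expansion in~\cite{cao} is derived from a comparison between simulation at error $\epsilon$ and coding at error close to $1-\epsilon$.
The proof of that comparison uses three one-shot divergences, a saddle point theorem and a random coding bound.
We replace these by one exchange step, of the kind used in local search for submodular functions~\cite{nemhauser}.
The view of channel coding as submodular maximization is due to Barman and Fawzi~\cite{barman}.

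\smallskip
Section~\ref{sec:overview} fixes the notation and the model, and summarizes the results.
Section~\ref{sec:one-shot} proves the two one-shot bounds, and Section~\ref{sec:asymptotic} deduces the broadcast theorem from them.
These two sections contain the entire proof.
Section~\ref{sec:p2p} treats point-to-point channels, and Section~\ref{sec:conclusion} concludes.

\section{Overview of the main results}\label{sec:overview}

\subsection{Notational conventions and definitions}

\begin{itemize}
\item Channel alphabets are finite, $\log$ has base $2$, $[M]\defeq\{1,\ldots,M\}$ and $(t)_+\defeq\max\{t,0\}$.
Random variables are set in sans serif and tuples in boldface.
\item $H$ is the Shannon entropy, $D(\cdot\|\cdot)$ is the relative entropy, and $\Phi$ is the standard normal distribution function.
\item The total variation distance of two probability mass functions (pmfs) is
\[
\tvd{p-q}\defeq\sum_y\big(p(y)-q(y)\big)_+=1-\sum_y\min\{p(y),q(y)\}.
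\]
\item $W(\vc{y}|x)$ is a channel from $\set{X}$ to $\set{Y}_1\times\cdots\times\set{Y}_K$.
For $\J\subseteq[K]$, its marginal on $\vc{y}_\J\defeq(y_i)_{i\in\J}$ is $W_\J$, with $W_\emptyset\defeq1$.
Given positive integers $\vc{M}=(M_1,\ldots,M_K)$, we put $M_\J\defeq\prod_{i\in\J}M_i$.
\item For nonempty $\J$, the multipartite mutual information of $W_\J$ is
\begin{equation}\label{eq:def:C}
\tC_\J\defeq\max_{p}I_\J(p),\qquad
I_\J(p)\defeq\sum_{i\in\J}H(\rv{Y}_i)-H(\rv{Y}_\J|\rv{X}),
\end{equation}
where $\rv{X}\sim p$ and $\rv{Y}=(\rv{Y}_1,\ldots,\rv{Y}_K)\sim W(\cdot|\rv{X})$.
\end{itemize}

\subsection{Problem setup}

Let $\rv{S}_1,\ldots,\rv{S}_K$ be independent random variables, where $\rv{S}_i$ is known to the sender and to receiver $i$.
On input $x$, the sender draws messages $\vc{m}\in[M_1]\times\cdots\times[M_K]$ using an encoder $\set{E}$, and receiver $i$ applies a decoder $\set{D}_i$ to $m_i$ and $\rv{S}_i$.\footnote{The messages are drawn jointly, as in the protocol of~\cite[Section~VI]{cao}. The definition displayed there writes the encoder as a product, which, read literally, would force the outputs to be independent given the input. Our converse includes such encoders.}
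This simulates the channel
\begin{equation}\label{eq:code}
\tW(\vc{y}|x)\defeq\E\bigg[\sum_{\vc{m}}\set{E}(\vc{m}|x,\rv{S}_1,\ldots,\rv{S}_K)\prod_{i=1}^K\set{D}_i(y_i|m_i,\rv{S}_i)\bigg].
\end{equation}
We speak of a size-$\vc{M}$ code, and of an \emph{$\epsilon$-simulation code} if $\lVert W(\cdot|x)-\tW(\cdot|x)\rVert_{\mathrm{tvd}}\leq\epsilon$ for every $x$.
The set of sizes for which such a code exists is $\set{M}^\star_\epsilon(W)$.
The rate region $\set{R}^\star_\epsilon(W)$ is the closure of the set of $\vc{r}\in\mathbb{R}_{\geq0}^K$ such that $(\lfloor2^{nr_i}\rfloor)_{i\in[K]}\in\set{M}^\star_\epsilon(W^{\otimes n})$ for all large $n$.

\subsection{Results on broadcast channels}

The main theorem (Theorem~\ref{thm:main}) states that $\set{R}^\star_\epsilon(W)$ is cut out by the inequalities $\sum_{i\in\J}r_i\geq\tC_\J$.
Its proof is organized around the ratios
\begin{equation}\label{eq:def:rho}
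\rho_\J(x,\vc{y})\defeq\frac{W_\J(\vc{y}_\J|x)}{\prod_{i\in\J}M_i\,q_i(y_i)},\qquad\J\subseteq[K],
\end{equation}
where $q_i$ is a pmf on $\set{Y}_i$.
Note that $\rho_\emptyset=1$.
A positive number divided by zero is read as $\infty$.
We show that simulation succeeds if the $q_i$ can be chosen so that every $\rho_\J$ with $\J\neq\emptyset$ is typically small (Proposition~\ref{prop:ach}).
Conversely, a good code yields $q_i$ for which no $\rho_\J$ is typically large (Proposition~\ref{prop:conv}).

\subsection{Results on point-to-point channels}

For $K=1$, let $M^\star_\epsilon(W)$ be the least size of an $\epsilon$-simulation code.
Let $N^\star_\epsilon(W)$ be the largest number of equiprobable messages that can be sent over $W$ with error probability at most $\epsilon$.
We prove (Theorem~\ref{thm:p2p}) that
\[
\delta\,N^\star_{1-\epsilon-\delta}(W)\leq M^\star_\epsilon(W)\leq\Big\lceil2N^\star_{1-\epsilon+\delta}(W)\ln\frac1\delta\Big\rceil .
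\]
The asymptotic expansions (Corollary~\ref{cor:expand}) then follow with the help of the known ones for channel coding.

\section{One-Shot Bounds for Randomness-Assisted Broadcast Simulation}\label{sec:one-shot}

In this section, $\E_x$ is the expectation over $\rv{Y}\sim W(\cdot|x)$, and inside it $\rho_\J$ stands for $\rho_\J(x,\rv{Y})$.

\subsection{Achievability Bound}

Each receiver holds a list of random samples, and the sender selects one entry from every list.
The analysis follows the method of~\cite{yassaee}.

\begin{proposition}\label{prop:ach}
For any $\vc{M}$ and any strictly positive pmfs $q_1,\ldots,q_K$, there is a size-$\vc{M}$ code such that, for every $x$,
\begin{equation}\label{eq:ach}
\tvd{W(\cdot|x)-\tW(\cdot|x)}\leq\sum_{\J\neq\emptyset}\E_x\min\{1,\rho_\J\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\rv{S}_i=(\rv{S}_i(1),\ldots,\rv{S}_i(M_i))$ have i.i.d.\ entries with law $q_i$, and write $\rv{S}(\vc{m})\defeq(\rv{S}_1(m_1),\ldots,\rv{S}_K(m_K))$.
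On input $x$, the sender chooses $\vc{m}$ with probability
\[
\frac{\rho_{[K]}(x,\rv{S}(\vc{m}))}{\rv{Z}},\qquad\text{where}\quad
\rv{Z}\defeq\sum_{\vc{m}'}\rho_{[K]}(x,\rv{S}(\vc{m}')),
\]
and chooses arbitrarily if $\rv{Z}=0$.
Receiver $i$ outputs $\rv{S}_i(m_i)$.

Fix $\vc{y}$ with $W(\vc{y}|x)>0$, fix $\vc{m}$, and condition on $\rv{S}(\vc{m})=\vc{y}$, which makes $\rv{Z}$ positive.
Suppose that $\vc{m}'$ agrees with $\vc{m}$ exactly on the coordinates in $\J$.
Then $\rv{S}(\vc{m}')$ equals $\vc{y}$ on $\J$, while its other coordinates are independent with laws $q_i$.
Averaging over them cancels their factors $q_i$ in~\eqref{eq:def:rho} and marginalizes $W$, so
\[
\E\big[\rho_{[K]}(x,\rv{S}(\vc{m}'))\,\big|\,\rv{S}(\vc{m})=\vc{y}\big]=\frac{\rho_\J(x,\vc{y})}{\prod_{i\notin\J}M_i}.
\]
There are $\prod_{i\notin\J}(M_i-1)$ such tuples $\vc{m}'$.
Hence $\E[\rv{Z}\,|\,\rv{S}(\vc{m})=\vc{y}]\leq1+\sigma$, where $\sigma\defeq\sum_{\J\neq\emptyset}\rho_\J(x,\vc{y})$.
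Since $\Pr[\rv{S}(\vc{m})=\vc{y}]\cdot\rho_{[K]}(x,\vc{y})=W(\vc{y}|x)/M_{[K]}$, Jensen's inequality gives
\begin{equation}\label{eq:lower}
\tW(\vc{y}|x)=\sum_{\vc{m}}\frac{W(\vc{y}|x)}{M_{[K]}}\,\E\Big[\frac1{\rv{Z}}\,\Big|\,\rv{S}(\vc{m})=\vc{y}\Big]\geq\frac{W(\vc{y}|x)}{1+\sigma}.
\end{equation}
Thus $\big(W(\vc{y}|x)-\tW(\vc{y}|x)\big)_+\leq W(\vc{y}|x)\min\{1,\sigma\}\leq W(\vc{y}|x)\sum_{\J\neq\emptyset}\min\{1,\rho_\J(x,\vc{y})\}$.
Summing over $\vc{y}$ proves~\eqref{eq:ach}.
\end{proof}

\subsection{Converse Bound}

\begin{proposition}\label{prop:conv}
For any size-$\vc{M}$ $\epsilon$-simulation code, there are pmfs $q_1,\ldots,q_K$ such that, for all $x$, $\vc{y}$ and $\J\neq\emptyset$,
\begin{gather}
\tW_\J(\vc{y}_\J|x)\leq\prod_{i\in\J}M_i\,q_i(y_i),\label{eq:upper}\\
1-\epsilon\leq\E_x\min\{1,1/\rho_\J\}.\label{eq:conv}
\end{gather}
\end{proposition}

\begin{proof}
Let $q_i(y)\defeq\frac1{M_i}\sum_{m\in[M_i]}\E[\set{D}_i(y|m,\rv{S}_i)]$ be the output law of receiver $i$ when it is given a uniformly random message.
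In~\eqref{eq:code}, sum out the outputs and the messages outside $\J$, and bound the remaining encoder probability by $1$.
By the independence of the $\rv{S}_i$, this gives
\[
\tW_\J(\vc{y}_\J|x)\leq\E\bigg[\sum_{\vc{m}_\J}\prod_{i\in\J}\set{D}_i(y_i|m_i,\rv{S}_i)\bigg]=\prod_{i\in\J}M_i\,q_i(y_i).
\]
The marginals $W_\J(\cdot|x)$ and $\tW_\J(\cdot|x)$ are $\epsilon$-close, so $1-\epsilon\leq\sum_{\vc{y}_\J}\min\{W_\J(\vc{y}_\J|x),\tW_\J(\vc{y}_\J|x)\}$.
Inserting~\eqref{eq:upper} proves~\eqref{eq:conv}.
\end{proof}

\section{Asymptotic Analysis for Broadcast Channels}\label{sec:asymptotic}

We now prove the characterization of~\cite[Section~VI]{cao}, in a form that holds at every blocklength.

\begin{theorem}\label{thm:main}
Let $W$ be a broadcast channel with $K$ receivers, and let $\epsilon\in(0,1)$.
Then
\begin{equation}\label{eq:region}
\set{R}^\star_\epsilon(W)=\bigg\{\vc{r}\in\mathbb{R}^K_{\geq0}\,\bigg|\,\sum_{i\in\J}r_i\geq\tC_\J\ \text{ for all nonempty }\J\subseteq[K]\bigg\}.
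\end{equation}
More precisely, there is a constant $c=c(W,\epsilon)$ such that, for all $n\geq1$ and all $\vc{M}$,
\begin{align}
\log M_\J\geq n\tC_\J+c\sqrt n\quad\forall\J\neq\emptyset
\quad&\Longrightarrow\quad\vc{M}\in\set{M}^\star_\epsilon(W^{\otimes n}),\label{eq:inner}\\
\vc{M}\in\set{M}^\star_\epsilon(W^{\otimes n})
\quad&\Longrightarrow\quad\log M_\J\geq n\tC_\J-c\sqrt n\quad\forall\J\neq\emptyset.\label{eq:outer}
\end{align}
\end{theorem}

For each nonempty $\J$, fix a maximizer $p^\J$ in~\eqref{eq:def:C}.
For $i\in\J$, let $q_i^\J$ be the law of $\rv{Y}_i$ when $\rv{X}\sim p^\J$.
One lemma takes care of the worst-case input.

\begin{lemma}\label{lem:kkt}
The divergence $d_\J(x)\defeq D\big(W_\J(\cdot|x)\,\big\|\,\prod_{i\in\J}q_i^\J\big)$ is at most $\tC_\J$ for every $x\in\set{X}$, and its mean under $p^\J$ is $\tC_\J$.
\end{lemma}

\begin{proof}
Expanding the logarithm shows that the mean is $I_\J(p^\J)=\tC_\J$.
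For pmfs $q$ and $w$, the right derivative of $H((1-\lambda)q+\lambda w)$ at $\lambda=0$ is $\sum_yw(y)\log\frac1{q(y)}-H(q)$, both being $+\infty$ if $w$ has mass outside the support of $q$.
Moreover, $H(\rv{Y}_\J|\rv{X})$ is linear in the input law.
So, with $\delta_x$ the point mass at $x$, the right derivative of $I_\J\big((1-\lambda)p^\J+\lambda\delta_x\big)$ at $\lambda=0$ is $d_\J(x)-\tC_\J$.
It cannot be positive, because $p^\J$ is a maximizer.
\end{proof}

In particular, $\ell_\J(x,\vc{y})\defeq\log\big(W_\J(\vc{y}_\J|x)/\prod_{i\in\J}q_i^\J(y_i)\big)$ is finite whenever $W(\vc{y}|x)>0$.
Let $B$ be the largest of the finitely many values $|\ell_\J(x,\vc{y})|$ arising in this way.
Choose $a\geq1$ so large that
\begin{equation}\label{eq:a}
2^K\big(B^2/a^2+2^{-a}\big)<\min\{\epsilon,1-\epsilon\},
\end{equation}
and put $\Delta\defeq a\sqrt n$ and $c\defeq(K+2)a+K^2$.
Let $\rv{L}_\J$ be the sum of $\ell_\J$ over the $n$ input-output pairs of $W^{\otimes n}$.
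If the input sequence is either fixed or i.i.d., the summands are independent, and Chebyshev's inequality gives
\begin{equation}\label{eq:chebyshev}
\Pr\big[\,|\rv{L}_\J-\E\rv{L}_\J|>\Delta\,\big]\leq B^2/a^2.
\end{equation}
Below, Propositions~\ref{prop:ach} and~\ref{prop:conv} are applied to $W^{\otimes n}$, and we write $Q_i$ for their pmfs on $\set{Y}_i^n$.

\begin{proof}[Achievability Proof of Theorem~\ref{thm:main}]
Receiver $i$ has only one list, while each set $\J$ containing $i$ asks for its own distribution $q_i^\J$.
We serve all sets at once by taking
\begin{equation}\label{eq:mixture}
Q_i\defeq2^{-K}\sum_{\J\subseteq[K]}\big(q_i^\J\big)^{\otimes n},
\end{equation}
where $q_i^\J$ is uniform for $i\notin\J$.
Then $Q_i$ is strictly positive, and $Q_i\geq2^{-K}(q_i^\J)^{\otimes n}$ implies $\rho_\J\leq2^{K^2+\rv{L}_\J}/M_\J$.

Fix any input sequence.
Lemma~\ref{lem:kkt} gives $\E\rv{L}_\J\leq n\tC_\J$, and the hypothesis of~\eqref{eq:inner} gives $\log M_\J\geq n\tC_\J+2\Delta+K^2$.
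By~\eqref{eq:chebyshev}, we therefore have $\rho_\J\leq2^{-\Delta}\leq2^{-a}$ outside an event of probability at most $B^2/a^2$.
So the right-hand side of~\eqref{eq:ach} is at most $2^K(B^2/a^2+2^{-a})<\epsilon$, which proves~\eqref{eq:inner}.

If $\vc{r}$ lies in the right-hand side of~\eqref{eq:region} and $\eta>0$, then the sizes $M_i=\lfloor2^{n(r_i+\eta)}\rfloor$ satisfy the hypothesis of~\eqref{eq:inner} for all large $n$.
Letting $\eta\to0$ shows that $\vc{r}\in\set{R}^\star_\epsilon(W)$.
\end{proof}

\begin{proof}[Converse Proof of Theorem~\ref{thm:main}]
Take a size-$\vc{M}$ $\epsilon$-simulation code for $W^{\otimes n}$, and the pmfs $Q_i$ given by Proposition~\ref{prop:conv}.
Fix $\J\neq\emptyset$ and draw the input i.i.d.\ from $p^\J$, so that $\E\rv{L}_\J=n\tC_\J$.
For $i\in\J$, the $i$-th output sequence $\rv{Y}_i^n$ of $W^{\otimes n}$ has law $(q_i^\J)^{\otimes n}$.
Averaging~\eqref{eq:conv} over the input gives
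\begin{equation}\label{eq:conv:iid}
1-\epsilon\leq\E\min\bigg\{1,\;M_\J\,2^{-\rv{L}_\J}\prod_{i\in\J}\rv{R}_i\bigg\},
\qquad\text{where}\quad
\rv{R}_i\defeq\frac{Q_i(\rv{Y}_i^n)}{(q_i^\J)^{\otimes n}(\rv{Y}_i^n)}\quad\text{satisfies}\quad\E\rv{R}_i\leq1.
\end{equation}
By~\eqref{eq:chebyshev} and Markov's inequality, we have $\rv{L}_\J\geq n\tC_\J-\Delta$ and $\rv{R}_i\leq2^\Delta$ for all $i\in\J$, outside an event of probability at most $B^2/a^2+K2^{-a}$.
If $\log M_\J\leq n\tC_\J-(K+2)\Delta$, the minimum in~\eqref{eq:conv:iid} is at most $2^{-\Delta}$ outside that event.
Then $1-\epsilon\leq B^2/a^2+(K+1)2^{-a}$, which contradicts~\eqref{eq:a}.
This proves~\eqref{eq:outer}.
Dividing by $n$, letting $n\to\infty$ and taking closures completes the proof of~\eqref{eq:region}.
\end{proof}

\section{Finite Blocklengths for Point-to-Point Channels}\label{sec:p2p}

In this section $K=1$, and the output alphabet is $\set{Y}$.
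We omit the channel from $M^\star_\epsilon$ and $N^\star_\epsilon$ when it is $W$.

\subsection{Channel Simulation and Channel Coding}

\begin{theorem}\label{thm:p2p}
For $\epsilon\in(0,1)$ and $0<\delta<\min\{\epsilon,1-\epsilon\}$, it holds that
\begin{gather}
\delta\,N^\star_{1-\epsilon-\delta}\leq M^\star_\epsilon\leq\Big\lceil2N^\star_{1-\epsilon+\delta}\ln\frac1\delta\Big\rceil,\label{eq:p2p}\\
M^\star_\epsilon\leq\Big\lceil3N^\star_{1-\epsilon}\ln\frac{|\set{Y}|}\epsilon\Big\rceil.\label{eq:p2p:noslack}
\end{gather}
\end{theorem}

The lower bound in~\eqref{eq:p2p} is that of~\cite[Section~IV]{cao}.
The upper bound is at most $N^\star_{1-\epsilon+\delta}\log(4/\delta^2)$, so it improves the one given there by a factor of at least $2/\delta$.
We use two lemmas.
The first is standard rejection sampling, analyzed as in~\cite{cao,oufkir-meta}.

\begin{lemma}\label{lem:rejection}
Let $\zeta:\set{Y}\to\mathbb{R}_{\geq0}$ have total mass $s\geq1$.
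For every $M$ there is a size-$M$ code whose error on each input $x$ is at most $\sum_y(W(y|x)-\zeta(y))_++e^{-M/s}$.
\end{lemma}

\begin{proof}
The parties share $M$ independent samples from $\zeta/s$.
Put $u(y)\defeq\min\{W(y|x),\zeta(y)\}$.
The sender accepts a sample $y$ with probability $u(y)/\zeta(y)$ and sends the first accepted index, or any index if there is none.
The receiver outputs that sample.
Each trial ends in acceptance of $y$ with probability $u(y)/s$, and in rejection with probability at least $1-1/s$.
Hence
\[
\tW(y|x)\geq\sum_{j=0}^{M-1}\Big(1-\frac1s\Big)^j\,\frac{u(y)}s\geq\big(1-e^{-M/s}\big)u(y),
\]
and the error is at most $\sum_y(W(y|x)-u(y))+e^{-M/s}$.
\end{proof}

The second lemma says that an optimal channel code supplies a good $\zeta$.
Under maximum likelihood decoding, the best success probability with $N$ messages is
\[
P(N)\defeq\frac1N\max_{x_1,\ldots,x_N\in\set{X}}\sum_y\max_{j\in[N]}W(y|x_j).
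\]
Since $P(1)=1$ and $P(N)\leq|\set{Y}|/N$, we have $1\leq N^\star_\eta<\infty$ for all $\eta\in(0,1)$.

\begin{lemma}\label{lem:exchange}
Let $x_1,\ldots,x_N$ attain $P(N)$, and put $\zeta(y)\defeq\max_jW(y|x_j)$.
Then $\zeta$ has total mass $NP(N)\in[1,N]$, and
\begin{equation}\label{eq:exchange}
\sum_y\big(W(y|x)-\zeta(y)\big)_+\leq P(N)\qquad\forall x\in\set{X}.
\end{equation}
\end{lemma}

\begin{proof}
The claim about the mass is immediate.
Partition $\set{Y}$ into sets $\set{A}_1,\ldots,\set{A}_N$, possibly empty, with $\zeta=W(\cdot|x_j)$ on $\set{A}_j$.
Some $j$ has $\sum_{y\in\set{A}_j}\zeta(y)\leq P(N)$.
Replace that codeword $x_j$ by $x$, and let $\zeta'$ be the new pointwise maximum.
Outside $\set{A}_j$ we have $\zeta'\geq\zeta+(W(\cdot|x)-\zeta)_+$, and on $\set{A}_j$ we have $\zeta'\geq(W(\cdot|x)-\zeta)_+$.
As the original code is optimal,
\[
0\geq\sum_y\big(\zeta'(y)-\zeta(y)\big)\geq\sum_y\big(W(y|x)-\zeta(y)\big)_+-P(N).\qedhere
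\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p2p}]
The lower bound is the causality argument of~\cite{bennett}.
Take a channel code with $N=N^\star_{1-\epsilon-\delta}$ messages and success probability at least $\epsilon+\delta$, and run it over an $\epsilon$-simulation $\tW$ of size $M$.
It still succeeds with probability at least $\delta$.
By~\eqref{eq:upper} and the disjointness of the decoding sets, it succeeds with probability at most $M/N$.

For the upper bound in~\eqref{eq:p2p}, take $N=N^\star_{1-\epsilon+\delta}+1\leq2N^\star_{1-\epsilon+\delta}$, so that $P(N)<\epsilon-\delta$.
The two lemmas give a size-$M$ code with error at most $\epsilon-\delta+e^{-M/N}$.
This is at most $\epsilon$ once $M\geq N\ln(1/\delta)$.

For~\eqref{eq:p2p:noslack}, take $N=N^\star_{1-\epsilon}+1$, so that $P(N)<\epsilon$, and add the constant $1/|\set{Y}|$ to $\zeta$.
The mass becomes at most $N+1\leq3N^\star_{1-\epsilon}$.
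For each $x$, the sum in~\eqref{eq:exchange} either becomes zero or drops by at least $1/|\set{Y}|$, so it is now at most $\epsilon-\epsilon/|\set{Y}|$.
Lemma~\ref{lem:rejection} then gives~\eqref{eq:p2p:noslack}.
\end{proof}

\begin{remark}
The one-shot bounds in terms of the smooth channel max-information also follow.
Recall that $2^{I^\epsilon_{\max}(W)}$ is the least value of $\sum_y\max_xW'(y|x)$ over the channels $W'$ that are $\epsilon$-close to $W$ on every input.
Inequality~\eqref{eq:upper} and Lemma~\ref{lem:rejection}, with $\zeta=\max_xW'(\cdot|x)$, give
$2^{I^\epsilon_{\max}(W)}\leq M^\star_\epsilon\leq\lceil2^{I^{\epsilon-\delta}_{\max}(W)}\ln(1/\delta)\rceil$ for $0<\delta\leq\epsilon$.
\end{remark}

\subsection{Small-Deviation and Moderate-Deviation Regimes}

Let $C$ be the capacity of $W$, and let $q^\star$ be its capacity-achieving output law.
Let $V_{\min}$ and $V_{\max}$ be the least and the greatest variance of $\log(W(\rv{Y}|\rv{X})/q^\star(\rv{Y}))$ over the capacity-achieving input laws.
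Put $V_\eta\defeq V_{\min}$ for $\eta<\frac12$ and $V_\eta\defeq V_{\max}$ otherwise.
The channel is \emph{exotic}~\cite{polyanskiy} if $V_{\max}=0$ and, for some input $x$, the variable $\log(W(\rv{Y}|x)/q^\star(\rv{Y}))$ has mean $C$ and positive variance under $W(\cdot|x)$.
A positive sequence $(a_n)$ is \emph{moderate} if $a_n\to0$ and $na_n^2\to\infty$.

In this subsection only, we quote two results on channel coding.
First, for fixed $\eta\in(0,1)$, unless $W$ is exotic and $\eta>\frac12$, we have~\cite{polyanskiy,tomamichel}
\begin{equation}\label{eq:coding:small}
\log N^\star_\eta(W^{\otimes n})\leq nC+\sqrt{nV_\eta}\,\Phi^{-1}(\eta)+O(\log n).
\end{equation}
Second, for a moderate sequence $(a_n)$ and $\epsilon_n\defeq e^{-na_n^2}$, we have~\cite{chubb}
\begin{equation}\label{eq:coding:moderate}
\frac1n\log N^\star_{1-\epsilon_n}(W^{\otimes n})=C+\sqrt{2V_{\max}}\,a_n+o(a_n).
\end{equation}

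\begin{corollary}\label{cor:expand}
For fixed $\epsilon\in(0,1)$, unless $W$ is exotic and $\epsilon<\frac12$, it holds that\footnote{The exception is not listed in the corresponding statement of~\cite{cao}, but it belongs to the coding expansion from which that statement is derived.}
\begin{equation}\label{eq:sim:small}
\log M^\star_\epsilon(W^{\otimes n})=nC+\sqrt{nV_{1-\epsilon}}\,\Phi^{-1}(1-\epsilon)+O(\log n).
\end{equation}
For every $W$, every moderate sequence $(a_n)$ and $\epsilon_n\defeq e^{-na_n^2}$, it holds that
\begin{equation}\label{eq:sim:moderate}
\frac1n\log M^\star_{\epsilon_n}(W^{\otimes n})=C+\sqrt{2V_{\max}}\,a_n+o(a_n).
\end{equation}
\end{corollary}

\begin{proof}
The upper bound in~\eqref{eq:sim:small} follows from~\eqref{eq:p2p:noslack} and~\eqref{eq:coding:small}, since $\ln(|\set{Y}|^n/\epsilon)=O(n)$.
For the lower bound, use~\eqref{eq:conv:iid} with $\J=\{1\}$, with $M=M^\star_\epsilon(W^{\otimes n})$, and with a capacity-achieving input law of variance $V_{1-\epsilon}$.
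As $\Pr[\rv{R}_1>n]\leq1/n$, we obtain
\[
\Pr\big[\rv{L}_{\{1\}}\leq\log M+2\log n\big]\geq1-\epsilon-\frac2n .
\]
Here $\rv{L}_{\{1\}}$ is a sum of $n$ bounded i.i.d.\ terms with mean $C$ and variance $V_{1-\epsilon}$.
If $V_{1-\epsilon}=0$, it equals $nC$ almost surely, so $\log M\geq nC-2\log n$ for large $n$.
Otherwise, the Berry--Esseen theorem gives $\Phi\big((\log M+2\log n-nC)/\sqrt{nV_{1-\epsilon}}\big)\geq1-\epsilon-O(n^{-1/2})$, and the bound follows because $\Phi^{-1}$ is Lipschitz near $1-\epsilon$.

For~\eqref{eq:sim:moderate}, apply~\eqref{eq:p2p} with $\delta=\epsilon_n/2$.
Up to terms of order $na_n^2=o(na_n)$, this places $\log M^\star_{\epsilon_n}(W^{\otimes n})$ between the values of $\log N^\star_{1-\kappa\epsilon_n}(W^{\otimes n})$ at $\kappa=\frac32$ and $\kappa=\frac12$.
For fixed $\kappa>0$ and large $n$, we can write $\kappa\epsilon_n=e^{-nb_n^2}$ with $b_n/a_n\to1$.
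Applying~\eqref{eq:coding:moderate} to $(b_n)$ finishes the proof.
\end{proof}

\section{Discussions and Conclusions}\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} differs from that of~\cite{cao} in three places.
The pointwise bound~\eqref{eq:lower} replaces the convex split lemma.
Because it holds for each output separately, outputs with a large ratio $\rho_\J$ do not affect the estimate for the others, and the target distribution needs no smoothing.
The pointwise bound~\eqref{eq:upper} replaces the chain of max-information inequalities in the converse.
Finally, Lemma~\ref{lem:kkt} and the mixture~\eqref{eq:mixture} replace the method of types, with $2^K$ components regardless of the blocklength and the alphabets.

We have not revisited the results of~\cite{cao} on no-signaling assistance and on the Blahut--Arimoto algorithm.
Nor does Theorem~\ref{thm:main} determine the second-order region for broadcast channels, since Chebyshev's inequality gives the order $\sqrt n$ but not its coefficient.
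For one receiver, the third-order term has recently been studied for symmetric channels by Lungu, Wagner and Kontoyiannis~\cite{lungu}.

\end{document}
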